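# Finite-range interactions have a negative scaling dimension at every critical energy of a quasiperiodic chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spinless fermions with finite-range interactions in an analytic quasiperiodic potential. We prove that the interaction, projected onto energies within $\delta$ of a critical Fermi level, costs at most a constant times $\delta^{1+\eta}$ per particle, with $\eta>0$. This is an operator inequality for all many-body states of the window, uniform in the system size. It holds at every critical energy of every analytic potential, for all quadratic irrational frequencies and for almost every frequency. The main step is a proof that criticality forces the dynamical exponent, defined through the growth of solutions, to exceed one. We also obtain the first-order Luttinger parameter of periodic approximants in closed form, and show that it tends to one as a power of the distance to the transition. At the zero-density end of the transition line, we prove for the full Hamiltonian that repulsion of any strength leaves the scaling limits of the equation of state unchanged.

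---

Quasiperiodic chains have a localization transition already in one dimension, which makes them a simple setting for asking whether interactions change its universality class. For spinless fermions in the Aubry-André potential, the transition separates a Luttinger liquid (LL) from an Anderson glass (AG). Convergent expansions exist for weak and for strong potentials [1]. In between, numerical work suggested that the critical behaviour is that of free fermions [2].

The strongest case was made by Gonçalves, Pixley, Amorim, Castro and Ribeiro [3]. They found free exponents numerically in several models. They also gave a tree-level argument that, at the Aubry-André critical point, short-range interactions have scaling dimension $D_U=1-z$, with $z$ the dynamical exponent. That argument keeps one family of elements of the interaction tensor. It obtains their scaling from a data collapse or from a regularity assumption, and it takes $z>1$ from numerics. Vongkovit *et al.* [4] later saw the Luttinger parameter $K$ approach one for nearest-neighbour interactions, and attributed this to a cancellation between Hartree and Fock terms. For longer ranges they saw $K$ move away from one, and left open whether it returns.

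For the Aubry-André model, sub-ballistic scaling is known rigorously in forms that concern the spectrum as a whole. The critical spectrum has Hausdorff dimension at most $1/2$ [5], and phase-averaged spreading is diffusive for almost every frequency [6]. Both results use a gauge transformation special to the cosine potential. Neither gives $z>1$ at a prescribed Fermi energy.

In this paper we prove tree-level irrelevance with no numerical input and no scaling assumption. Theorem 1 controls the entire interaction tensor at every critical energy of any analytic potential, including models with mobility edges. For the Aubry-André model it covers every Fermi energy and both sides of the transition. Theorem 2 shows that, to first order, $K$ returns to one for every fixed interaction range. Theorem 3 goes beyond tree level at low density. The proofs are in the Supplemental Material (SM).

*Models and Methods.—* We consider an open chain of $N$ sites with $H=H_0+H_U$, where

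$$
H_0=-\sum_x (c^\dagger_xc_{x+1}+\mathrm{h.c.})+\sum_x \mathcal V(\theta+x\tau)\,n_x,\qquad 
H_U=\sum_{j=1}^R U_j\sum_x n_xn_{x+j}. \tag{1}
$$

We write $U=\sum_j|U_j|$ and denote by $h$ the one-particle matrix of $H_0$. The function $\mathcal V$ is 1-periodic, real on the real axis, and holomorphic on a neighbourhood of a strip $|\mathrm{Im}\,\theta|\le w$. The Aubry-André model is $\mathcal V=V\cos2\pi\theta$.

We assume that the continued-fraction denominators of $\tau\in(0,1)$ obey

$$q_n\le\Lambda^n\quad\text{for all }n, \tag{2}$$

for some $\Lambda$. This holds for all quadratic irrationals, including the value $1/\sqrt2$ used in Ref. [3]. By the Khinchin–Lévy theorem it also holds for almost every $\tau$. We allow the rational approximants of such numbers as well. We write $Q$ for the denominator of $\tau$, with $Q=\infty$ when $\tau$ is irrational.

Fix a real energy $E$ with $|E|\le 3+\sup|\mathcal V|$. Throughout, the positive constants $C$, $c$ and $\gamma$ depend only on $w$, $\Lambda$, $R$ and a bound for $|\mathcal V|$ on the strip.

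*Distance to criticality.—* By a *solution* we mean a sequence on $\mathbb Z$ obeying
$$\psi_{x+1}+\psi_{x-1}=[\mathcal V(\theta+x\tau)-E]\,\psi_x .$$
Let $T_m(\theta)$ be the matrix taking $(\psi_0,\psi_1)$ to $(\psi_m,\psi_{m+1})$. The Lyapunov exponent at complex phase is
$$L(\epsilon)=\lim_{m\to\infty} \frac1m\int_0^1\ln\|T_m(\theta+i\epsilon)\|\,d\theta .$$
Our only hypothesis on $E$ is that, for some $\xi\in[1,\infty]$,

$$L(\epsilon)\ge 2\pi\epsilon-1/\xi\qquad(0<\epsilon\le w). \tag{3}$$

Two known results supply it.

- For the Aubry-André model, Herman's bound [7] gives $L(\epsilon)\ge\ln(V/2)+2\pi\epsilon$ for every $E$ and $\tau$. Thus $\xi=\infty$ for $V\ge2$. For $2/e\le V<2$ we may take $\xi=1/\ln(2/V)$, the usual correlation length.
- For general $\mathcal V$ and irrational $\tau$, Avila [8] showed that $L$ is convex and piecewise linear, with slopes in $2\pi\mathbb Z$. An energy in the spectrum is *subcritical* if $L$ vanishes near $\epsilon=0$. At all other energies in the spectrum, which are called *critical* if $L(0)=0$ and *supercritical* otherwise, the slope at $0^+$ is at least $2\pi$. Hence $\xi=\infty$ there.

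*Irrelevance of the projected interaction.—* Let $P$ project onto the eigenstates of $h$ with energies in $[E-\delta,E+\delta]$, where $0<\delta\le1$. Keep the lower levels filled and the higher ones empty. Then $H_U$ reduces to a constant, a one-body Hartree–Fock term, and a quartic term $H_U^\delta$. The last is obtained from the normal-ordered $H_U$ by keeping only the window modes in each $c_x$. It is the object of the tree-level analysis in Ref. [3].

Let $\hat N$ count the particles in the window. We define the dimensionless coupling $g(\delta)$ as the smallest non-negative number such that

$$-g(\delta)\,\delta\,\hat N\;\le\; H_U^\delta\;\le\; g(\delta)\,\delta\,\hat N. \tag{4}$$

**Theorem 1.** *Assume (2) and (3). There is $\gamma>0$ such that, for all $N$, $\theta$, $\delta$ and all real $U_j$,*

$$g(\delta)\le C\,U\left[\delta^{\gamma/(1+\gamma)}+\min(\xi,Q)^{-\gamma}\right]. \tag{5}$$

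At a critical energy of the incommensurate chain the second term is absent, so the coupling vanishes as a power of the cutoff. By the min-max principle, $H_U^\delta$ moves each $n$-particle level of the window by at most $g\delta n$. In units of the cutoff, the shift per particle therefore tends to zero at any fixed $U$.

The proof rests on a single quantity. Let $s(x,y)$ be the solution in $y$ with $s(x,x)=0$ and $s(x,x+1)=1$. For a finite set of sites $I$, define

$$d_I^2=\sum_{x<y,\ x,y\in I}s(x,y)^2,\qquad d(\ell)=\min_\theta d_{[0,\ell)}. \tag{6}$$

Solutions on an interval $I$ are insensitive to energy changes much smaller than $1/d_I$. Thus $1/d(\ell)$ plays the role of a Thouless energy, and $d(\ell)\sim\ell^z$ defines a dynamical exponent. This way of matching lengths to energies comes from power-law subordinacy theory [9].

**Proposition 1.** *For any bounded potential, suppose that $d_I\ge1/\delta$ for every interval of $\ell$ sites. Then $g(\delta)\le CU\delta\ell$. Moreover, each projected term $n_xn_{x+j}$ has norm at most $C\delta^2$.*

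**Proposition 2.** *Under (2) and (3), for all $\ell\ge2$,*

$$d(\ell)\ge c\,\ell\,\min(\ell,\xi,Q)^{\gamma}. \tag{7}$$

By (7), the hypothesis of Proposition 1 holds with some $\ell\le C[\delta^{-1/(1+\gamma)}+\delta^{-1}\min(\xi,Q)^{-\gamma}]$. This proves Theorem 1.

Proposition 1 reflects Fermi statistics. The amplitude for two fermions to occupy adjacent sites is a Wronskian, and it is of order $\delta$ however multifractal the orbitals are. If $d(\ell)\gtrsim\ell^z$, the proposition gives $g\lesssim U\ell^{1-z}$ at $\delta\sim\ell^{-z}$, that is, $D_U\le1-z$.

It also bounds the interaction energy of two levels a distance $\delta$ apart by $CUN\delta^2$. For $\delta\sim N^{-z}$ this is the law $N^{1-2z}$ of Ref. [3], now proved as an upper bound on open chains.

Proposition 2 says that $z\ge1+\gamma$ at criticality. In outline, $d_I$ is superadditive, so $d(\ell)$ grows at least linearly. If it grew only linearly over a long range of scales, the coarse-grained transfer matrices would be almost rotations. Their rotation angle cannot wind with $\theta$, and this forces it to be nearly independent of $\theta$. An imaginary shift of $\theta$ would then produce almost no growth, which contradicts (3).

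*Luttinger parameter near the transition.—* We next keep the unprojected interaction, including all Hartree–Fock terms, and work to first order in it. Consider an infinite approximant chain of period $Q\ge2$. Let its Fermi energy $E$ lie inside a band, with Fermi velocity $v_F$.

**Theorem 2.** *The first-order term of $K-1$ is*

$$K^{(1)}=-\frac{v_F}{2\pi}\sum_{j=1}^RU_j\,\big\langle s(x,x+j)^2\big\rangle, \tag{8}$$

*where the brackets average $x$ over a period. Under (2) and (3),*

$$v_F\le C\min(\xi,Q)^{-\gamma},\qquad |K^{(1)}|\le CU\min(\xi,Q)^{-\gamma}. \tag{9}$$

For the Aubry-André model just below the transition, this gives $|K^{(1)}|\le CU[(2-V)^\gamma+Q^{-\gamma}]$ in every band. So, at first order, the enhancement seen in Ref. [4] for longer ranges cannot persist up to the transition.

For nearest neighbours, (8) reads $K^{(1)}=-U_1v_F/2\pi$ for any periodic potential. The average of $v_F$ over the filling is the total bandwidth divided by $\pi$. In the Aubry-André model with $V<2$, this bandwidth tends to $4-2V$ as $Q\to\infty$ [10]. The filling average of $K^{(1)}$ therefore tends to $-U_1(2-V)/\pi^2$. In particular, the power law in (9) cannot be replaced by a faster form of decay.

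*Repulsion of arbitrary strength at low density.—* At the bottom $E_0$ of the spectrum of the infinite chain, both the projection and the expansion in $U$ can be removed. With $\hat N$ now the total particle number, define the zero-temperature pressure of the full Hamiltonian (1) by
$$p_U(\mu)=-N^{-1}\min\mathrm{spec}\,[H-(E_0+\mu)\hat N].$$
Let $\mathcal E_k(U)$ be the $k$-th level of $H$ with $N_p$ particles, measured from $N_pE_0$.

**Theorem 3.** *For any bounded potential, any $U_j\ge0$, any $N$ and $0<\mu\le1$,*

$$p_0\big(\mu-CU\mu^{3/2}\big)\le p_U(\mu)\le p_0(\mu). \tag{10}$$

*Also, whenever $\mathcal E_k(0)\le1$,*
$$0\le\mathcal E_k(U)-\mathcal E_k(0)\le CUN_p\,\mathcal E_k(0)^{3/2}.$$

Take any sequence of chains with uniformly bounded potentials, for example with $V_n\to2$. Suppose that for some $\mu_n\to0$ and $a_n>0$, the rescaled free pressure $a_np_0(y\mu_n)$ has a finite limit $\Phi(y)$ for all $y>0$. The limit is convex and hence continuous. By (10), $a_np_U(y\mu_n)$ has the same limit.

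The zero-density critical point thus keeps its location, and the exponents and scaling functions of its equation of state, for every repulsive $U$. This extends the known irrelevance of interactions in the uniform dilute spinless gas [11] to a multifractal band edge.

*Discussion.—* We have shown that the negative scaling dimension proposed in Ref. [3] follows from Fermi statistics and the criticality condition (3). It needs neither self-duality nor an exactly self-similar fixed point.

Three limitations remain. First, Theorem 1 is a tree-level statement. It does not control the one-body terms, which move the critical point, or virtual transitions out of the window. Equality of all exponents for the full Hamiltonian at finite density and finite $U$ is therefore still supported only by numerics. Second, we assume nearest-neighbour hopping. Third, our $\gamma$ is small and not optimized, whereas Ref. [3] finds $z-1\approx0.575$ at half filling for $\tau=1/\sqrt2$. Since (5) is summable over dyadic cutoffs at criticality, it is a natural starting point for a convergent renormalization-group construction.

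---

# Supplemental Material

## S1. Elementary tools

We write $\|\psi\|_I$ for the $\ell^2$ norm on $I$. We set $I_m=[0,m)$ and $d_m(\theta)=d_{I_m}$, so that $d_{I_m+x}=d_m(\theta+x\tau)$.

**Wronskians.** Two solutions with Wronskian $W=\psi_0\phi_1-\psi_1\phi_0$ satisfy

$$\psi_x\phi_y-\psi_y\phi_x=W\,s(x,y). \tag{S1}$$

Indeed, both sides are solutions in $y$, and they agree at $y=x$ and $y=x+1$. For real solutions, Lagrange's identity then shows that their Gram matrix on $I$ has determinant $W^2d_I^2$. Hence

$$|W|\,d_I\le\|\psi\|_I\|\phi\|_I . \tag{S2}$$

Gram matrices add over disjoint sets, and $\sqrt{\det}$ is superadditive on positive semidefinite $2\times2$ matrices. Therefore

$$d_{I\cup J}\ge d_I+d_J\qquad(I\cap J=\emptyset). \tag{S3}$$

Since $d_2=1$, we have $d(\ell)\ge\lfloor\ell/2\rfloor$.

**A Bernstein inequality.** Let $f$ be a periodic matrix function that is holomorphic and bounded by $e^{Cm}$ on $|\mathrm{Im}\,\theta|\le w/2$. Suppose that $\|f\|\le D$ on the real axis, with $D\ge1$. The three-lines theorem, followed by Cauchy's estimate on circles of radius $w/2m$, gives for real $\theta$ and $|\epsilon|\le w/2$

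$$\|f(\theta+i\epsilon)\|\le De^{Cm|\epsilon|},\qquad \|\partial_\theta^jf(\theta)\|\le Cm^jD\quad(j=1,2). \tag{S4}$$

The bound $e^{Cm}$ holds for any array of values $s(x,y)$ with $x,y\in I_m$, and for its $\theta$-derivative.

**Convergents.** Let $q$ be a continued-fraction denominator of $\tau$. Every point of the circle lies within $2/q$ of some $x\tau$ with $0\le x<q$. For smooth periodic $f$, the Denjoy–Koksma inequality states that

$$\Big|\sum_{x=0}^{q-1}f(\theta+x\tau)-q\int_0^1f\Big|\le\int_0^1|f'|. \tag{S5}$$

We also use $q_{n+2}\ge2q_n$.

## S2. The projected interaction: proof of Proposition 1

Let $\psi,\phi$ be real vectors in the range of $P$, extended by zero outside $[1,N]$. Define

$$\|\psi\|_{*,I}^2=\sum_{x\in I\cap[1,N]}\Big(\psi_x^2+\delta^{-2}[(h-E)\psi]_x^2\Big).$$

This is at most $2\|\psi\|^2$ for every $I$.

Fix $1\le x<N$ and put $W_x=\psi_x\phi_{x+1}-\psi_{x+1}\phi_x$. Let $\tilde\psi,\tilde\phi$ be the solutions that agree with $\psi,\phi$ at $x$ and $x+1$. Variation of constants gives, for $x\le y\le N$,

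$$\psi_y-\tilde\psi_y=-\sum_{x<x'<y}s(x',y)\,[(h-E)\psi]_{x'} .$$

On an interval $I\subset[1,N]$ starting at $x$, this kernel has Hilbert–Schmidt norm at most $d_I$. So

$$\|\psi-\tilde\psi\|_I\le\delta\,d_I\,\|\psi\|_{*,I}. \tag{S6}$$

**Adjacent sites.** Let $I$ be the shortest interval starting at $x$ with $d_I\ge1/\delta$. It has at most $\ell$ sites. By the three-term recursion, adding a site to an interval of at least two sites multiplies $d_I$ by at most $C$. Since $d_2=1\le1/\delta$, it follows that $d_I\le C/\delta$. We claim that

$$|W_x|\le C\delta\,\|\psi\|_{*,I}\|\phi\|_{*,I}. \tag{S7}$$

If $I\subset[1,N]$, then (S6) gives $\|\tilde\psi\|_I\le C\|\psi\|_{*,I}$, and likewise for $\phi$. Applying (S2) to $\tilde\psi,\tilde\phi$ proves (S7).

Otherwise $I$ contains $[x,N]$. We then use $W_N=0$ and
$$W_y-W_{y-1}=\phi_y[(h-E)\psi]_y-\psi_y[(h-E)\phi]_y .$$
Summing over $x<y\le N$ and applying the Cauchy–Schwarz inequality again proves (S7).

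**Distance $j\le R$.** For $x+j\le N$, Eq. (S1) gives

$$\psi_x\phi_{x+j}-\psi_{x+j}\phi_x=s(x,x+j)W_x+\psi_x(\phi-\tilde\phi)_{x+j}-\phi_x(\psi-\tilde\psi)_{x+j}.$$

Since $d_{[x,x+j]}\le C$, Eqs. (S6) and (S7) imply

$$|\psi_x\phi_{x+j}-\psi_{x+j}\phi_x|\le C\delta\,\|\psi\|_{*,J_x}\|\phi\|,\qquad J_x=[x,x+\ell+R]. \tag{S8}$$

**The many-body bound.** Let $f_x=P|x\rangle$ and $Y_x=f_xf_{x+j}^T-f_{x+j}f_x^T$. Equation (S8) says that $\|Y_x\psi\|\le C\delta\|\psi\|_{*,J_x}$. Each site belongs to at most $\ell+R+1$ of the intervals $J_x$. Hence

$$\|Y_x\|\le C\delta,\qquad \sum_xY_x^TY_x\le C\delta^2\ell\,P. \tag{S9}$$

If $Y_x\ne0$, write $Y_x=\lambda(e_1e_2^T-e_2e_1^T)$ with $e_1,e_2$ orthonormal and $\lambda=\|Y_x\|$. The projected pair operator is $c(f_{x+j})c(f_x)=\lambda\,c(e_2)c(e_1)$. The projected term $n_xn_{x+j}$ therefore equals $\lambda^2n_{e_1}n_{e_2}$, which has norm at most $C\delta^2$. It also satisfies

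$$0\le\lambda^2n_{e_1}n_{e_2}\le\tfrac12\lambda^2(n_{e_1}+n_{e_2}).$$

The right side is the second quantization of $\frac12Y_x^TY_x$. Summing over $x$ with (S9), and then over $j$, gives $\pm H_U^\delta\le CU\delta^2\ell\,\hat N$. ∎

## S3. Growth of solutions at criticality: proof of Proposition 2

That cocycles of rotations with zero winding renormalize to constants is an idea from Avila and Krikorian [12]. We need a finite-scale version that is uniform in the energy and assumes no bound on the transfer matrices. We obtain it by measuring solutions in their $\ell^2$ norm on a block.

### S3.1 The gain at one scale

**Lemma.** *There is an integer $B\ge3$, depending only on $w$ and the bound for $|\mathcal V|$, with the following property. Assume (3). Let $q,\hat q$ be continued-fraction denominators of $\tau$ with $q\le\xi$ and $\hat q\ge B^4q$. Let $\ell\ge2$ and $M$ be integers with $B^2\ell\le q\le2B^2\ell$ and $M\ell\ge2\hat q$. Then*
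$$d(M\ell)\ge(M+1)\,d(\ell).$$

*Proof.* Put $a=d(\ell)\ge1$ and $b=B\ell$, so that $b\le q/B$. Suppose that $d_{M\ell}(\theta_0)<(M+1)a$ for some $\theta_0$. We derive a contradiction for large $B$. All constants below are independent of $B$, and primes denote $\theta$-derivatives.

**Step 1: linear growth at all phases.** We show that

$$(m/\ell-1)\,a\le d_m(\theta)\le(m/\ell+4)\,a\qquad(0\le m\le2q,\ \theta\in\mathbb R). \tag{S10}$$

The lower bound follows from (S3). For the upper bound we may take $m\ge2$.

For $0\le x<\hat q$, the complement of $I_m+x$ in $I_{M\ell}$ contains at least $M-m/\ell-2$ disjoint intervals of $\ell$ sites. By (S3),
$$d_m(\theta_0+x\tau)\le(m/\ell+3)\,a .$$
Every phase is within $2/\hat q$ of one of the phases $\theta_0+x\tau$. Apply (S4) to the array $s(x,y)$ on $I_m$, in Hilbert–Schmidt norm. It shows that $D=\max_\theta d_m(\theta)$ obeys
$$D\le(m/\ell+3)\,a+CB^{-4}D .$$
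Since $m/\ell\le4B^2$, this proves (S10) for large $B$.

**Step 2: coarse-grained transfer matrices.** Define

$$S_m(\theta)=\frac1{Ba}\big[s(x,y+m)\big]_{x,y\in I_b},\qquad \sigma(\theta)=\frac{d_b(\theta)}{Ba}\in\Big[1,\,1+\frac4B\Big].$$

By (S1), $S_0$ is antisymmetric of rank two, and both of its non-zero singular values equal $\sigma$. Its range is the plane of solutions restricted to $I_b$. The orthogonal projector onto this plane is $\Pi=-S_0^2/\sigma^2$.

Call a function of $\theta$ *regular* if its $j$-th derivative is bounded by $Cb^j$ for $j=0,1,2$. By (S10) and (S4) on $I_{2b}$, the matrices $S_m$ with $0\le m\le b$ are regular in Hilbert–Schmidt norm. Hence $\sigma$ and $\Pi$ are regular too.

Let $\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Choose a $b\times2$ matrix $F(0)$ with orthonormal columns such that $S_0=\sigma F\Omega F^T$ at $\theta=0$. Transport it by the equation $F'=[\Pi',\Pi]F$. Its columns remain an orthonormal basis of the range of $\Pi$, and $S_0=\sigma F\Omega F^T$ persists by continuity.

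After one period, $F$ returns to itself up to a rotation by an angle of modulus at most $\pi$. We undo this rotation at a uniform rate in $\theta$. The resulting $F$ is periodic and regular.

Give each solution the coordinates $F^T\psi|_{I_b}/\sqrt{d_b}$. By (S1), the determinant of the coordinates of two solutions is their Wronskian. The map $Z(\theta)$ from $(\psi_0,\psi_1)$ to these coordinates therefore lies in $SL(2,\mathbb R)$. Set

$$A_m(\theta)=Z(\theta+m\tau)\,T_m(\theta)\,Z(\theta)^{-1},$$

so that $A_{m+n}(\theta)=A_n(\theta+m\tau)A_m(\theta)$. Applying (S1) to the two solutions whose coordinates are the unit vectors gives

$$S_m(\theta)=\sqrt{\sigma(\theta)\,\sigma(\theta+m\tau)}\;F(\theta)\,\Omega\,A_m(\theta)^TF(\theta+m\tau)^T. \tag{S11}$$

In particular, $A_m$ is regular for $0\le m\le b$.

**Step 3: these matrices are almost rotations.** Let $b\le m\le q$ and $J=I_b\cup(I_b+m)$. By (S3) and (S10),
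$$d_J\le d_{m+b}-d_{[b,m)}\le(2B+5)\,a .$$
Write $\sigma_1=\sigma(\theta)$ and $\sigma_2=\sigma(\theta+m\tau)$. The definition (6) and Eq. (S11) give

$$\Big(\frac{d_J}{Ba}\Big)^2=\sigma_1^2+\sigma_2^2+\|S_m\|_{HS}^2=(\sigma_1+\sigma_2)^2+\sigma_1\sigma_2\big(\|A_m\|_{HS}^2-2\big).$$

Hence $\|A_m\|_{HS}^2-2\le C/B$. Since $\det A_m=1$, the matrix $A_m$ is within $CB^{-1/2}$ of a rotation. The same holds for $m<b$, because $A_m(\theta)=A_b(\theta+m\tau)^{-1}A_{m+b}(\theta)$.

Write the polar decomposition $A_b=e^{\alpha\Omega}G$, with $\alpha(\theta)$ continuous. Regularity gives
$$|\alpha'|\le Cb,\qquad |\alpha''|\le Cb^2,\qquad \|G''\|\le Cb^2 .$$
We also have $\|G-1\|\le CB^{-1/2}$. Landau's inequality $\|f'\|_\infty^2\le4\|f\|_\infty\|f''\|_\infty$ then yields $\|G'\|\le CbB^{-1/4}$.

The angle $\alpha$ is periodic. To see this, note that the loop $\theta\mapsto T_b(\theta)$ contracts to a point in $SL(2,\mathbb R)$ when $\mathcal V$ is scaled to zero. The winding numbers of $Z(\theta+b\tau)$ and $Z(\theta)^{-1}$ cancel. Thus $\int_0^1\alpha'=0$.

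**Step 4: $A_q$ depends weakly on the phase.** Let $X_m=A_m^{-1}A_m'$. Step 3 and the product rule give

$$X_b=\alpha'\Omega+O(bB^{-1/4}),\qquad X_{m+n}(\theta)=X_m(\theta)+A_m(\theta)^{-1}X_n(\theta+m\tau)A_m(\theta).$$

Fix $r\in I_b$ and cut $I_q$ at the sites $x\equiv r \pmod b$. The two end pieces contribute $O(b)$ to $X_q$.

A full piece starting at $x$ contributes $\alpha'(\theta+x\tau)\,\Omega+O(bB^{-1/4})$. This is because $A_x$ is almost a rotation, and rotations commute with $\Omega$. There are at most $q/b$ full pieces, so

$$X_q(\theta)=\Omega\sum_{x\in I_q,\ x\equiv r}\alpha'(\theta+x\tau)+O\big(b+qB^{-1/4}\big).$$

Average this identity over $r$. The sum becomes $b^{-1}\sum_{x\in I_q}\alpha'(\theta+x\tau)$. By (S5) and $\int_0^1\alpha'=0$, its modulus is at most $b^{-1}\int_0^1|\alpha''|\le Cb$. Hence $\|A_q'\|\le CqB^{-1/4}$. Using (S11) and the regularity of $F$ and $\sigma$, we obtain for real $\theta$

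$$\|S_q\|\le1+CB^{-1/2},\qquad \|S_q'\|,\ \|S_0'\|\le CqB^{-1/4}. \tag{S12}$$

**Step 5: complex phases.** For large $B$ we have $1/q\le w/2$ and $qB^{-1/4}\ge1$. Apply the first inequality of (S4), with $m=2q$, to $S_0'$ and $S_q'$. Integrating in the imaginary direction gives

$$\|S_n(\theta+i/q)-S_n(\theta)\|\le CB^{-1/4}\qquad(n=0,q).$$

At the phase $\theta+i/q$ we therefore have $\|S_q\|\le1+CB^{-1/4}$. The second singular value of $S_0$ there is at least $1-CB^{-1/4}$.

For $u\in\mathbb C^b$, the sequence $\psi_y=(Ba)^{-1}\sum_{x\in I_b}u_xs(x,y)$ is a solution at this complex phase. Its restrictions to $I_b$ and to $I_b+q$ are $S_0^Tu$ and $S_q^Tu$.

Solutions form a two-dimensional space and are determined by their restriction to $I_b$. So every solution has this form, with $\|u\|\le\|\psi\|_{I_b}/(1-CB^{-1/4})$. For large $B$ we conclude that

$$\|\psi\|_{I_b+q}\le2\,\|\psi\|_{I_b}$$

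for every solution at every phase with imaginary part $1/q$. Iterating gives $qL(1/q)\le\ln2$. But (3) and $q\le\xi$ give $qL(1/q)\ge2\pi-1$, a contradiction. ∎

### S3.2 Iteration over scales

We turn the gain into a power law by means of (2), as was done for Sturmian potentials in Ref. [13].

Let $X=\min(\ell,\xi,Q)$. We may assume that $X$ is large, since otherwise (7) follows from $d(\ell)\ge\lfloor\ell/2\rfloor$. By (S3), the ratio $d(2^i)/2^i$ is non-decreasing in $i$. It equals $1/2$ at $i=1$.

Fix $k$, depending only on $B$, such that $q_{n+k}\ge B^4q_n$. Let $J$ be the largest integer for which $q_{(2J+1)k}$ exists and is at most $X/4$. By (2) and $X\le Q$, we have $X/4\le\Lambda^{(2J+3)k}$. Hence $J\ge c\ln X$.

Consider the pairs $(q,\hat q)=(q_{2jk},\,q_{(2j+1)k})$ for $1\le j\le J$. The product of the ratios $\hat q/q$ is at most $q_{(2J+1)k}\le\Lambda^{3Jk}$. So at least half of the pairs have $\hat q/q\le\Lambda^{6k}$.

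For each such pair, choose powers of two $\ell_j$ and $\hat\ell_j$ with

$$B^2\ell_j\le q<2B^2\ell_j,\qquad 2\hat q\le\hat\ell_j<4\hat q .$$

The ranges $[\ell_j,\hat\ell_j]$ are disjoint and lie in $[2,X]$. The Lemma applies to each of them, with
$$M=\hat\ell_j/\ell_j\le M_*:=8B^2\Lambda^{6k}.$$
Across each range, $d(2^i)/2^i$ therefore grows by a factor of at least $1+1/M_*$. Taking the largest power of two not exceeding $\ell$, we find

$$d(\ell)\ge\tfrac14\,\ell\,(1+1/M_*)^{J/2}\ge c\,\ell X^\gamma. \qquad ∎$$

## S4. The Luttinger parameter: proof of Theorem 2

We use the extended-zone scheme, in which the band energy $\varepsilon(k)$ increases with $|k|$. Normalize the Bloch functions by $\langle|\psi_k|^2\rangle=1$, with $\psi_{-k}=\psi_k^*$.

With a flux $\kappa$ per site, the Fermi sea is the interval $[k_-,k_+]$, where $k_\pm=\kappa\pm k_F$. Wick's theorem gives the energy density to first order,

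$$e=\int_{k_-}^{k_+}\frac{dk}{2\pi}\,\varepsilon(k)+\frac12\int_{k_-}^{k_+}\!\!\int_{k_-}^{k_+}\frac{dk\,dk'}{(2\pi)^2}\,f(k,k'),$$

where

$$f(k,k')=\sum_jU_j\Big\langle\big|\psi_k(x)\psi_{k'}(x+j)-\psi_k(x+j)\psi_{k'}(x)\big|^2\Big\rangle .$$

The Luttinger parameter is fixed by the stiffness and the compressibility [14]:
$$K^2=\frac{\partial_\kappa^2e}{\partial_{k_F}^2e}\bigg|_{\kappa=0}.$$
At zeroth order both derivatives equal $v_F/\pi$. Their difference is

$$\partial_\kappa^2e-\partial_{k_F}^2e=4\,\partial_{k_+}\partial_{k_-}e=-\frac{f(k_F,-k_F)}{\pi^2}.$$

All other first-order terms, including the Hartree–Fock terms from the filled bands, cancel in the ratio. Thus $K^{(1)}=-f(k_F,-k_F)/(2\pi v_F)$.

The functions $\psi_{\pm k_F}$ are solutions at the energy $E$. The modulus of their Wronskian is $2|\mathrm{Im}\,\psi_{k_F}^*(0)\psi_{k_F}(1)|$. This is the current of a Bloch state of unit density, so it equals $v_F$. By (S1),
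$$f(k_F,-k_F)=v_F^2\sum_jU_j\big\langle s(x,x+j)^2\big\rangle ,$$
which is (8).

The real and imaginary parts of $\psi_{k_F}$ have a Wronskian of modulus $v_F/2$. Their squared norms over one period add up to $Q$. Equation (S2) then gives $v_F\le Q/d(Q)$. Proposition 2, together with $|s(x,x+j)|\le C$ for $j\le R$, yields (9). ∎

## S5. The dilute limit: proof of Theorem 3

Set $E=E_0$. For $x<y$, the number $s(x,y)$ is the determinant of $h-E_0$ restricted to the sites strictly between $x$ and $y$ of the infinite chain. This restriction is positive semidefinite. A null vector would be a finitely supported eigenvector of the infinite chain, which the recursion excludes. So $s(x,y)>0$.

On an interval $I$ of $\ell\ge2$ sites, take two real solutions that are orthonormal on $I$ and have positive Wronskian. That Wronskian equals $1/d_I$. Their values form vectors $\Psi_x\in\mathbb R^2$ with

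$$\sum_{x\in I}|\Psi_x|^2=2,\qquad \det(\Psi_x,\Psi_y)=\frac{s(x,y)}{d_I}>0\quad(x<y).$$

These vectors therefore turn monotonically, through a total angle smaller than $\pi$. Bound each successive angle below by its sine, and use the Cauchy–Schwarz inequality:

$$\pi\ge\sum_{x,\,x+1\in I}\frac1{d_I\,|\Psi_x||\Psi_{x+1}|}\ge\frac{(\ell-1)^2}{2d_I}.$$

Proposition 1 thus applies with some $\ell\le C\delta^{-1/2}$.

There are no levels below the window, so there is no Hartree–Fock term. For every state built from the window orbitals,

$$\langle H_U\rangle\le CU\delta^{3/2}\langle\hat N\rangle. \tag{S13}$$

On the whole Fock space $H_U\ge0$. This gives $p_U\le p_0$ and $\mathcal E_k(U)\ge\mathcal E_k(0)$.

For the lower bound in (10), take $\delta=\mu$. Use as a trial state the free ground state at chemical potential $E_0+\mu-CU\mu^{3/2}$. It is built from the window orbitals, so (S13) gives the bound.

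For the levels, take $\delta=\mathcal E_k(0)$. All one-particle energies exceed $E_0$, so the first $k$ free $N_p$-particle eigenstates are built from the window orbitals. Equation (S13) holds on their span, and the min-max principle completes the proof. ∎
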